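\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\cU}{{\cal U}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{\bf Quasi Regular Functions of Arbitrary Spin and the Poincar\'e Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine found that the quasi regular functions of quaternionic
analysis have three irreducible components under the Poincar\'e group.
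We extend their theorem to all irreducible positive energy representations
of the conformal group, unitary or not, of any spin and in any dimension
$d \ge 3$. Working with the dense subspace of wave packets, we decide when the
restriction to the Poincar\'e group has finite length and give a closed formula
for the multiplicity of each helicity. The components are separated by a
filtration built from the wave operator alone. Every restriction of finite
length has exactly one irreducible subrepresentation and one irreducible
quotient. In particular, the three components of the quasi regular functions
form a non-split chain.
\end{abstract}

\section{Introduction}

The left regular and anti regular functions of quaternionic analysis are the
spinor valued solutions of
$$
\nabla^+ f=0 \qquad \text{and} \qquad \nabla f=0,
$$
where $\nabla\nabla^+=\nabla^+\nabla=\square$. They form unitary
representations of the conformal group $SU(2,2)$ which, by a theorem of Mack
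and Todorov \cite{MT}, stay irreducible under the Poincar\'e group.
Frenkel and Libine \cite{FL} studied the quasi anti regular functions, defined
by $\nabla\square f=0$. These form an irreducible non-unitary representation
with reproducing kernel $(Z-W)/N(Z-W)$, where $N=\det$.
According to Subsection 5.3 in \cite{FL}, its restriction to the Poincar\'e
group has three components, separated by
\begin{equation}  \label{FL-filtration}
\ker\nabla \subset \ker\square \subset \ker\nabla\square .
\end{equation}

In this paper we find the general law behind these two results.
An irreducible positive energy representation of the conformal group in four
dimensions has a reproducing kernel built from
\begin{equation}  \label{kernel-4}
k(Z) = \frac{Z^{\odot a} \otimes (Z^T)^{\odot b}}{N(Z)^s},
\qquad a,b=0,1,2,\dots, \quad s \in \BB R,
\end{equation}
where $\odot$ denotes the symmetric power. Suppose that $a \ge b$ and that the
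representation is infinite-dimensional. We prove that its restriction to the
Poincar\'e group has finite length exactly when $s \in \{1,\dots,a+1\}$,
and that the length is
\begin{equation}  \label{length-4}
\begin{cases}
\frac12 (a+2-s)(b+2-s)(a+b+2) & \text{if $1 \le s \le b+1$;} \\[2pt]
\frac12 (a+2-s)(b+1)(a+b+3-s) & \text{if $b+2 \le s \le a+1$.}
\end{cases}
\end{equation}
The case $b=0$, $s=a+1$ is that of Mack and Todorov, and the case
$(a,b,s)=(1,0,1)$ is that of Frenkel and Libine.

The method works in every dimension $d \ge 3$ and gives the multiplicity of
each helicity. The role of \eqref{FL-filtration} is taken over by the monodromy
filtration of the nilpotent operator $\square$; its quotients turn out to be
direct sums of Wigner's helicity representations. If $\square^{\nu-1}$ is the
last non-zero power of $\square$, then every proper non-zero invariant subspace
lies between the image and the kernel of $\square^{\nu-1}$. Thus the
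restriction never splits. For the quasi regular functions this shows that there
are no invariant subspaces other than \eqref{FL-filtration}.

Some care is needed in choosing the space of functions. In \cite{FL} the
theorem is phrased for all holomorphic solutions on a tube domain, with uniform
convergence on compact sets. There irreducibility cannot be meant literally,
since the constants form a closed Poincar\'e-invariant subspace of
$\ker\nabla$; the theorem of \cite{MT} concerns Hilbert spaces.
All our statements about length refer to the dense subspace of
{\em wave packets}, which are smooth superpositions of plane waves with momenta
in a compact set avoiding the origin. Its invariant subspaces are cut out by
differential equations, so they remain distinct after taking closures in the
space of holomorphic functions.

The unitary case in arbitrary dimension was settled by Angelopoulos and Laoues
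\cite{AL}. Several non-unitary families, called higher order singletons, are
studied in \cite{BG, B}. The closest work to our multiplicity formula is that of
Metsaev, who used light-cone Lagrangians to find the field content of totally
symmetric conformal fields \cite{M1, M3} and of mixed symmetry conformal fields
in four dimensions \cite{M2}. The composition factors of the generalized Verma
modules that we need are known \cite{ES}, and so are the Gelfand-Kirillov
dimensions of highest weight modules \cite{BXX}; the restrictions of finite
length are those of dimension $d-1$. Our main tool is a finite-dimensional space
$E$ related to Yamashita's generalized Whittaker models \cite{Y} and to modules
over the minimal nilpotent $W$-algebra \cite{Pr, Pe}.
The sequel \cite{FL2} to \cite{FL} concerns a different subgroup,
$Sp(4,\BB R)$. To our knowledge, the restriction theorem for all non-unitary
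representations, the multiplicity formula for arbitrary spin and dimension and
the uniqueness of the irreducible subrepresentation and quotient are new.

Here is the plan of the paper. In Section \ref{Sect2} we recall the holomorphic
representations and prove that the wave packets are dense
(Lemma \ref{density-lem}). In Section \ref{Sect3} we state the main result
(Theorem \ref{main-thm}), reduce the study of invariant subspaces to the space
$E$ (Proposition \ref{subspace-prop}), construct an action of
$\g{sl}(2,\BB C)$ on $E$ (Proposition \ref{sl2-prop}) and obtain the filtration
(Proposition \ref{filtration-prop}). In Section \ref{Sect4} we compute the
multiplicities (Propositions \ref{odd-prop}, \ref{even-prop}).
Section \ref{Sect5} contains consequences for the pseudounitary structure and
the reproducing kernel. In Section \ref{Sect6} we return to quaternions and
derive \eqref{length-4}.

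\section{Holomorphic Representations of the Conformal Group}  \label{Sect2}

\subsection{Definitions and Reproducing Kernels}

Fix $d \ge 3$ and put $r=\lfloor d/2 \rfloor$. Let $\BB M=\BB R^d$ be the
Minkowski space with quadratic form
$N(X)=\langle X,X\rangle=(x^0)^2-(x^1)^2-\dots-(x^{d-1})^2$ and wave operator
$\square$. Let $C^+$ be the open forward cone, $e_0=(1,0,\dots,0)$, and
$$
\Sigma=\partial C^+\setminus\{0\}, \qquad \BB T^+=\BB M+iC^+ .
$$
We denote by $H=Spin_0(1,d-1)$ the Lorentz group and by $P=H\ltimes\BB M$ the
Poincar\'e group.

For momenta we use the light-cone coordinates $p=(p^+,p^-,p^\perp)$, where
$p^\pm=p^0\pm p^{d-1}$ and $p^\perp=(p^1,\dots,p^{d-2})$. Thus
$N(p)=p^+p^--|p^\perp|^2$. Consider the Lorentz transformations
\begin{align*}
A_x\,p &= (e^xp^+,\: e^{-x}p^-,\: p^\perp), && x\in\BB R, \\
\bar\gamma_\xi\,p &=
(p^+,\: p^-+2\xi\cdot p^\perp+|\xi|^2p^+,\: p^\perp+p^+\xi),
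&& \xi\in\BB R^{d-2},
\end{align*}
and define $\gamma_\xi$ like $\bar\gamma_\xi$, with $p^+$ and $p^-$
interchanged. We lift them to $H$ by the exponential map.
The points $\zeta_t=(1,t,0)$ are fixed by $K_0=Spin(d-2)$, and $\Sigma=H/Q$,
where $Q=K_0\ltimes\{\gamma_\xi\}$ is the stabilizer of $\zeta_0$.

Let $(\tau,V)$ be an irreducible finite-dimensional complex representation of
$H$, with an inner product for which rotations are unitary and boosts are
Hermitian. Let $V[m]$ be the subspace on which $\tau(A_x)=e^{mx}$.
We write the highest weight of $V$ as $\mu=(\mu_1,\dots,\mu_r)$, the first
coordinate corresponding to $A_x$ and the others to $K_0$. Then $V[\mu_1]$ is
an irreducible representation of $K_0$ with highest weight
$(\mu_2,\dots,\mu_r)$; we call it $\sigma^{top}$.

The universal cover $G$ of $SO_0(2,d)$ acts on $\BB T^+$ by conformal
transformations; let $\g g=\g{so}(d+2,\BB C)$. For $\Delta\in\BB R$, the group
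$G$ acts on holomorphic functions $\BB T^+\to V$ by
$$
\bigl(\pi(g)^{-1}f\bigr)(Z)=\omega^\Delta\,\tau(R)^{-1}f(gZ),
\qquad dg_Z=\omega R, \quad \omega\in\BB C^\times,\ R\in SO(d,\BB C),
$$
where $\omega^\Delta$ and $\tau(R)$ are defined by continuation from $g=1$.
We recall some standard facts (see \cite{JV, DES}). The formula
$$
k(i\rho\,he_0)=\rho^{-2\Delta}\,\tau(h)\tau(h)^*, \qquad \rho>0,\ h\in H,
$$
extends holomorphically to $\BB T^+$ as a power of $N(Z/i)$ times a matrix
polynomial. Up to a scalar, $k(Z)v$ is the image of the constant function $v$
under the inversion, that is, the symmetry of $\BB T^+$ at $ie_0$.
In the topology of uniform convergence on compact sets,
$$
\cU=\cU(\Delta,\mu)=\text{closed span of }
\bigl\{k(Z-\overline{W})v;\: W\in\BB T^+,\ v\in V\bigr\}
$$
is the smallest non-zero closed $G$-invariant subspace. Every irreducible
lowest weight Harish-Chandra module with real lowest weight is realized in one
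of the spaces $\cU(\Delta,\mu)$.

Since $|N(X+iY)|\ge N(Y)$ on $\BB T^+$, the function $k$ has at most polynomial
growth at infinity and at the boundary. Hence \cite{V}
$$
k(Z)=\int e^{i\langle p,Z\rangle}\,\hat k(p)\,dp
$$
for a unique tempered distribution $\hat k$ supported in $\overline{C^+}$.
It is homogeneous of degree $2\Delta-d$ and satisfies
\begin{equation}  \label{covariance}
\hat k^*=\hat k, \qquad \hat k(hp)=\tau(h)\,\hat k(p)\,\tau(h)^*, \quad h\in H.
\end{equation}
We identify functions on $\BB T^+$ with their Fourier transforms. Then $\square$
is multiplication by $-N(p)$, the translation by $X$ is multiplication by
$e^{-i\langle p,X\rangle}$, and
\begin{equation}  \label{action}
\pi(h)(\hat k\phi)=\hat k\cdot\tau(h^{-1})^*\phi(h^{-1}p), \qquad
e^{xD}(\hat k\phi)=\hat k\cdot e^{x\Delta}\phi(e^xp),
\end{equation}
where $D\in\g g$ generates the dilations. Linear functions of $p$ are regarded
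as elements of $\g g$. We write $V[p]$ and $V[t]$ for the $V$-valued polynomials
in $p$ and in a single variable $t$. Let
$$
L=\hat k\cdot V[p]
$$
be the span of all derivatives of the columns of $k$.

\begin{lem}  \label{L-lem}
The space $L$ is an irreducible $\g g$-module, namely the irreducible quotient
of the generalized Verma module $V[p]$. If $\dim\cU=\infty$, then no non-zero
element of $L$ is supported at $p=0$.
\end{lem}

\begin{proof}
The Lie algebra $\g g$ preserves polynomials in $Z$. By differentiation, every
non-zero submodule of polynomials contains the constants. So the constants
generate an irreducible module. The inversion interchanges translations and
special conformal transformations. Therefore the latter annihilate $kV$, and
this irreducible module is carried onto $U(\g g)kV=L$.

The elements of $L$ supported at $p=0$ are the polynomials in $Z$ contained in
$L$, and they form a submodule. If it is not zero, then $k$ is a polynomial and
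$\cU=L$ is finite-dimensional.
\end{proof}

\subsection{Wave Packets}

In this subsection we introduce the space on which we restrict to $P$.
From now on we assume $\dim\cU=\infty$.

\begin{df}
The space of {\em wave packets} is
$$
\cS=\bigl\{\hat k\phi;\: \phi\in C^\infty_c(\BB M\setminus\{0\},V)\bigr\},
$$
with the quotient topology. We call $\cU$ {\em massless} if $\hat k$ vanishes
on $C^+$.
\end{df}

\begin{lem}  \label{density-lem}
The wave packets form a dense $P$-invariant subspace of $\cU$.
\end{lem}

\begin{proof}
A continuous functional $\ell$ on holomorphic functions is given by a compactly
supported measure, so $\Phi(p)v=\ell(e^{i\langle p,Z\rangle}v)$ defines an
entire row vector $\Phi$. The functional annihilates $\cU$ if and only if
$\Phi\hat k=0$, and it annihilates $\cS$ if and only if $\Phi\hat k=0$ on
$\BB M\setminus\{0\}$. By the Hahn-Banach theorem, it suffices to show that the
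second condition implies the first.

By homogeneity, the second condition gives $\Phi(\rho p)\hat k(p)=0$ on
$\BB M\setminus\{0\}$ for all $\rho>0$. Hence, for each homogeneous Taylor
component $\Phi_n$, the element $\hat k\Phi_n^*\in L$ is supported at the
origin. It is zero by Lemma \ref{L-lem}, and summing over $n$ gives
$\Phi\hat k=0$.
\end{proof}

By an {\em invariant subspace} of $\cS$ we always mean a closed $P$-invariant
subspace. We say that $\cS$ has {\em finite length} if the chains of invariant
subspaces have bounded length. Note that $\hat k$ has finite order, and that a
distribution of order at most $m$ supported in the zero set of a polynomial is
annihilated by the $(m+1)$-st power of that polynomial
(Theorem 2.3.3 in \cite{H}).

\begin{lem}  \label{massive-lem}
The representation $\cU$ is massless if and only if $L$ has rank zero as a
module over $\BB C[p]$. Otherwise $\cS$ has infinite length.
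\end{lem}

\begin{proof}
If $\cU$ is massless, a power of $N(p)$ annihilates $\hat k$. If not, then by
\eqref{covariance} and homogeneity $\hat k$ is a smooth nowhere vanishing
function on $C^+$. In this case no non-zero polynomial annihilates $\hat k$.
Moreover, the wave packets supported in $\{N(p)\ge m\}$, $m>0$, form an
infinite chain of invariant subspaces.
\end{proof}

\section{Restricting to the Poincar\'e Group}  \label{Sect3}

\subsection{The Irreducible Components}

Let $\sigma$ be an irreducible representation of $K_0$, extended to $Q$ so that
the $\gamma_\xi$'s act trivially. The {\em helicity representation}
$\cV_\sigma$ of $P$ consists of smooth compactly supported sections of
$H\times_Q\sigma\to\Sigma$, with translations acting by
$e^{-i\langle p,X\rangle}$. Its $L^2$-completion is Wigner's unitary
representation of mass zero and helicity $\sigma$. We only consider those
$\sigma$ on which $-1\in K_0$ acts as it does on $V$, since no others can occur.

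We use the parameters
$$
\kappa=\tfrac d2-\Delta, \qquad \nu=\kappa+\mu_1, \qquad
l_j=\mu_j+\tfrac d2-j, \qquad n_j=\sigma_j+\tfrac d2-1-j,
$$
where $(\sigma_1,\dots,\sigma_{r-1})$ is the highest weight of $\sigma$, and we
put $n_0=+\infty$. For a formal variable $y$, let
$$
[x]=\frac{y^x-y^{-x}}{y-y^{-1}}, \qquad [x]_+=[\max(x,0)], \qquad
\br_\sigma(y)=\sum_m \bigl(V[m]:\sigma\bigr)\,y^m,
$$
where $(\,\cdot:\sigma)$ denotes the multiplicity. The length of an interval
$J$ is denoted by $|J|$.

When $d=2r$ is even, we also set
\begin{equation}  \label{u-def}
u=\sgn(l_rn_{r-1})\min(|l_r|,|n_{r-1}|), \qquad
\Theta_j=(|n_j|,n_{j-1}), \quad 1\le j\le r-1,
\end{equation}
and, for $\kappa\le l_1$, define a number $w$ and intervals
$J_1,\dots,J_{r-1}$ as follows.
\begin{itemize}
\item
If $\kappa\le|l_r|$, then $w=\kappa$ and $J_j=(|l_{j+1}|,l_j)$ for all $j$.
\item
If $|l_{i+1}|<\kappa\le l_i$, $1\le i\le r-1$, then $w$ is the median of
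$\kappa$, $n_{i-1}$, $l_i$, while $J_i=(|l_{i+1}|,\kappa)$ and
$J_j=(|l_{j+1}|,l_j)$ for $j\ne i$.
\end{itemize}

\begin{thm}  \label{main-thm}
Let $\cU(\Delta,\mu)$ be infinite-dimensional. The representation $\cS$ of the
Poincar\'e group has finite length if and only if $\kappa\in\mu_1+\BB Z$ and
\begin{equation}  \label{range}
\kappa>0 \quad \text{($d$ odd)}, \qquad
-|l_r|<\kappa\le l_1 \quad \text{($d$ even)}.
\end{equation}
In this case $\square^\nu\cU=0$, and the following statements hold.
\begin{enumerate}
\item
The subspaces
\begin{equation}  \label{filtration}
\cS^j=\sum_{i\ge\max(0,j)}
\bigl(\square^i\cS\cap\ker\square^{i-j+1}\bigr)
\end{equation}
form a filtration $\cS=\cS^{1-\nu}\supset\dots\supset\cS^\nu=0$ by invariant
subspaces, and
$$
\cS^j/\cS^{j+1}\simeq\bigoplus_\sigma\cV_\sigma^{\oplus m_{\sigma,j}}
$$
is a finite direct sum of irreducible representations.
\item
The multiplicities $\chi_\sigma=\sum_j m_{\sigma,j}\,y^j$ are given by
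\begin{align}
\chi_\sigma &= [\kappa]\cdot\br_\sigma(y) && \text{if $d$ is odd},
\label{odd-formula} \\
\chi_\sigma &= [w+u]_+\cdot\prod_{j=1}^{r-1}\bigl[\,|J_j\cap\Theta_j|\,\bigr]
&& \text{if $d$ is even}.  \label{even-formula}
\end{align}
In particular, the length of $\cS$ is $\sum_\sigma\chi_\sigma(1)$.
\item
Every non-zero invariant subspace contains $\square^{\nu-1}\cS$, and every
proper one is contained in $\ker\square^{\nu-1}$. Thus $\cS$ has a unique
irreducible subrepresentation and a unique irreducible quotient. Both are
isomorphic to $\cV_{\sigma^{top}}$.
\item
Every invariant subspace is the set of solutions in $\cS$ of a system of
differential equations with constant coefficients. Hence it is the intersection
of $\cS$ with its closure in $\cU$.
\end{enumerate}
\end{thm}

The proof combines Lemma \ref{massive-lem} with Propositions
\ref{subspace-prop}, \ref{filtration-prop}, \ref{socle-prop}, \ref{odd-prop}
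and \ref{even-prop}. For the rest of this section $\cU$ is massless.

\subsection{Invariant Subspaces}

In this subsection we show that an invariant subspace is determined by its
restriction to the line $\zeta_t$, which is transversal to $\Sigma$.

Let $B$ be the group of elements $b=A_x\bar\gamma_\xi$. The map
\begin{equation}  \label{chart}
(b,t)\mapsto b\zeta_t=\bigl(e^x,\:e^{-x}(t+|\xi|^2),\:\xi\bigr)
\end{equation}
is a diffeomorphism of $B\times\BB R$ onto $\Omega=\{p^+>0\}$, and
$N(b\zeta_t)=t$. The cone $\Sigma$ is covered by $\Omega$ and one rotated copy
of $\Omega$. By \eqref{covariance},
\begin{equation}  \label{k0}
\hat k(b\zeta_t)=\tau(b)\,k_0(t)\,\tau(b)^*,
\end{equation}
where $k_0$ is a Hermitian matrix of distributions in one variable, supported at
$t=0$. By Lemma \ref{L-lem}, $k_0\ne0$. So
$$
E=k_0\cdot V[t]
$$
is a non-zero finite-dimensional space with commuting actions of $K_0$ and of
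the nilpotent operator $t$.

Let $f=\hat k\phi$ with $\phi$ smooth. Then
$$
\tilde f(b)=\tau(b)^{-1}f(b\zeta_t)=k_0(t)\,\tau(b)^*\phi(b\zeta_t)
$$
is a smooth function $B\to E$ that depends only on $f$. Put
$\ev f=\tilde f(1)$. The map $\ev:\cS\to E$ is continuous and
$K_0$-equivariant, and
$$
\tilde f(b)=\ev\bigl(\pi(b)^{-1}f\bigr), \qquad
\ev(\eta f)=\eta(\zeta_t)\ev f, \quad \eta\in C^\infty(\BB M).
$$
The map $f\mapsto\tilde f$ identifies the wave packets supported in $\Omega$
with $C^\infty_c(B,E)$. A continuous inverse is obtained by lifting a basis of
$E$ to $V[t]$ and multiplying by a cutoff function of $t$.

\begin{lem}  \label{lift-lem}
For each $\psi\in V[t]$ there is $q_\psi\in V[p]$ with
$q_\psi(\zeta_t)=\psi(t)$ and the following properties. If $k_0\psi=0$, then
$\hat kq_\psi=0$. For $f\in\cS$, we have $q_\psi^*f=0$ if and only if
$\psi^*\tilde f(b)=0$ for all $b\in B$.
\end{lem}

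\begin{proof}
Set $q_\psi(b\zeta_t)=(p^+)^{\mu_1+m}\,\tau(b^{-1})^*\psi(t)$. By \eqref{chart},
$e^x=p^+$, $\xi=p^\perp$ and $t=N(p)$, so this is a polynomial for every integer
$m\ge0$. Both properties hold on $\Omega$ by \eqref{k0}. The part of
$\overline{C^+}$ outside $\Omega$ lies in $\{p^+=0\}$, so they hold everywhere
once $m$ exceeds the order of $\hat k$.
\end{proof}

\begin{prop}  \label{subspace-prop}
A subspace $\cX\subset\cS$ is invariant if and only if it is stable under $H$
and under multiplication by $C^\infty(\BB M)$. In this case $E_\cX=\ev\cX$
satisfies
\begin{equation}  \label{fibre}
C^\infty_c(B,E_\cX)\subset\cX
=\bigl\{f\in\cS;\:\ev(\pi(h)f)\in E_\cX \text{ for all } h\in H\bigr\},
\end{equation}
and $\cX$ is defined by differential equations with constant coefficients.
\end{prop}

\begin{proof}
Let $\cX$ be invariant and $\hat k\phi\in\cX$. To show that
$\eta\hat k\phi\in\cX$, we may assume that $\eta$ has compact support. Fourier
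inversion writes $\eta\phi$ as an integral of the functions
$e^{-i\langle p,X\rangle}\phi$ against a Schwartz function of $X$. This integral
converges in $C^\infty_c$, so $\eta\hat k\phi\in\cX$.

Now let $\cX$ be stable under $H$ and $C^\infty(\BB M)$. Then $E_\cX$ is stable
under $t$ and equals $\{\tilde f(b);\:f\in\cX\}$ for each $b\in B$. Choose
$f_j\in\cX$ so that the $\tilde f_j(b)$ form a basis of $E_\cX$; they remain a
basis near $b$. Thus an element of $C^\infty_c(B,E_\cX)$ supported near $b$ has
the form $\sum\eta_jf_j$, where each $\eta_j$ is a test function on $B$ times a
cutoff in $t$. A partition of unity gives the inclusion in \eqref{fibre}.

The right hand side of \eqref{fibre} contains $\cX$ and is stable under $H$ and
$C^\infty(\BB M)$. By a partition of unity on $\Sigma$, it is spanned by
rotations of its elements supported in $\Omega$, and these lie in
$C^\infty_c(B,E_\cX)$. This proves the equality, which shows that $\cX$ is
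closed. It is stable under translations because they act by multiplication.

Finally, $E_\cX$ is a finite-dimensional $t$-stable space of distributions
supported at a point. So it is the common null space of those $\psi^*$,
$\psi\in V[t]$, that annihilate it. By \eqref{fibre} and Lemma \ref{lift-lem},
$\cX$ is defined by the equations $q_\psi^*\,\pi(h)f=0$ for these $\psi$ and all
$h\in H$.
\end{proof}

It follows that sums and intersections of invariant subspaces are invariant,
as are the kernels and images of the powers of $\square$. By \eqref{fibre}, the
map $\cX\mapsto E_\cX$ preserves all these operations, with $\square$ replaced
by $t$. Moreover, $\cX\subset\cY$ if and only if $E_\cX\subset E_\cY$.
In particular, $\cS$ has finite length.

Let $\g m\subset C^\infty(\BB M)$ be the ideal of functions vanishing at
$\zeta_0$.

\begin{lem}  \label{induced-lem}
Let $\cX$, $\cY$ be invariant subspaces with $\square\cX\subset\cY\subset\cX$.
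Then $\ev$ identifies the $Q$-module $\cX/(\cY+\g m\cX)$ with
$F=E_\cX/E_\cY$, and $\cX/\cY$ is isomorphic to the representation of $P$ on
smooth compactly supported sections of $H\times_QF$.
\end{lem}

\begin{proof}
Since $tF=0$, the surjection $\cX\to F$ annihilates $\cY+\g m\cX$. Let $f$ be in
its kernel. Modulo $\g m\cX$ we may assume that $f\in C^\infty_c(B,E_\cX)$, and
modulo $\cY$ that $\tilde f(1)=0$. Then $f\in\g m\cX$ by Hadamard's lemma.

Assign to $f\in\cX$ the function $h\mapsto\ev(\pi(h)^{-1}f)\bmod E_\cY$.
This is a smooth compactly supported section. The assignment is continuous and
commutes with $H$ and $C^\infty(\BB M)$, and its kernel is $\cY$ by
\eqref{fibre}. Over $\Sigma\cap\Omega\simeq B$ it is given by
$f\mapsto\tilde f\bmod E_\cY$. So a linear splitting $F\to E_\cX$ and a
partition of unity produce a continuous right inverse.
\end{proof}

\subsection{Action of $\g{sl}(2,\BB C)$}

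In this subsection we include the operator $t$ in an $\g{sl}(2)$-triple.
The device is the familiar separation of the center of mass motion for the
Schr\"odinger algebra, which here is the centralizer of $p^+$ in $\g g$.
For a subquotient $M$ of a generalized Verma module $V[p]$, put
$$
E(M)=M\Big/\Bigl((p^+-1)M+\sum_{j=1}^{d-2}p^jM\Bigr).
$$
Let $T\in\g g$ be the generator of $\delta_x=e^{xD}\pi(A_x)$.
By \eqref{action},
\begin{equation}  \label{delta}
\delta_x(\hat k\phi)
=\hat k\cdot e^{x\Delta}\,\tau(A_{-x})\,\phi(p^+,e^{2x}p^-,e^xp^\perp).
\end{equation}

\begin{prop}  \label{sl2-prop}
The functor $M\mapsto E(M)$ is exact. The space $E(M)$ carries an action of
$\g{sl}(2,\BB C)$ commuting with $K_0$, whose raising operator is $t=p^-$ and
whose semisimple element is ${\bf h}=T-\frac{d-2}2$. We have $E(V[p])=V[t]$,
with
\begin{equation}  \label{weights}
{\bf h}=1-\kappa-m+2i \quad \text{on } t^iV[m].
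\end{equation}
If $\cU$ is massless, then $\ev$ induces an isomorphism $E(L)\simeq E$.
\end{prop}

\begin{proof}
Normalize the generators $g_1,\dots,g_{d-2}$ of the group
$\{\bar\gamma_\xi\}$ so that
$$
[g_j,p^i]=\delta_{ij}\,p^+, \qquad [g_j,p^-]=2p^j, \qquad [g_j,p^+]=0.
$$
The element $p^-$ is a root vector with coroot $T$; complete them to an
$\g{sl}(2)$-triple $(p^-,T,Y)$. This triple commutes with $p^+$ and $K_0$, and
$$
[T,p^j]=p^j, \qquad [T,g_j]=-g_j, \qquad [Y,p^j]=-\tfrac12g_j, \qquad [Y,g_j]=0.
$$
On $\overline M=M/(p^+-1)M$ the operators $p^j$, $g_j$ generate a Weyl algebra.
This algebra contains the $\g{sl}(2)$-triple
$$
\sum (p^j)^2, \qquad \sum p^jg_j+\tfrac{d-2}2, \qquad -\tfrac14\sum g_j^2,
$$
which has the same commutators with $p^j$, $g_j$ as $(p^-,T,Y)$. Hence the
difference of the two triples is an $\g{sl}(2)$-triple commuting with the Weyl
algebra. It descends to $E(M)=\overline M/\sum p^j\overline M$, where its first
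two members become $p^-$ and $T-\frac{d-2}2$.

The module $M$ is graded by $D$ and bounded below, so $p^+-1$ is injective on
$M$. Hence $M\mapsto\overline M$ is exact. The $g_j$'s are locally nilpotent, so
by Kashiwara's lemma $\overline M$ is the tensor product of $\BB C[p^\perp]$
with their common kernel. In particular, it is free over $\BB C[p^\perp]$, and
the exactness of $E(M)$ follows.

Equation \eqref{weights} is read from \eqref{delta}. Finally, $E(L)$ and $E$ are
the quotients of $V[t]$ by $\{q(\zeta_t);\:\hat kq=0\}$ and
$\{\psi;\:k_0\psi=0\}$ respectively. The first subspace lies in the second
because $\ev(\hat kq)=k_0\,q(\zeta_t)$. The second lies in the first by
Lemma \ref{lift-lem}.
\end{proof}

\subsection{The Filtration and the Invariant Hermitian Pairing}

Let $E_j\subset E$ be the eigenspace of ${\bf h}$ with eigenvalue $j$.
The filtration \eqref{filtration} is the monodromy filtration of $\square$
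(see \S 1.6 in \cite{D}), and we now identify its quotients.

\begin{prop}  \label{filtration-prop}
If $\cU$ is massless, then $\nu$ is a positive integer, $\square^\nu\cU=0$, and
part 1 of Theorem \ref{main-thm} holds with $m_{\sigma,j}=(E_j:\sigma)$.
Furthermore, $E_{1-\nu}\simeq E_{\nu-1}\simeq\sigma^{top}$, and every proper
invariant subspace lies in $\cS^{2-\nu}=\cS\cap\ker\square^{\nu-1}$.
\end{prop}

\begin{proof}
Let $\g n$ be the Lie algebra of $\{\gamma_\xi\}$. By Lemma \ref{induced-lem}
and \eqref{action}, the non-zero $Q$-module $F=E/tE=\cS/\g m\cS$ is a quotient
of $V$, on which $h$ acts by $\tau(h^{-1})^*$. For this action $V[\mu_1]$ has
the lowest boost weight, so $\g nV=\bigoplus_{m<\mu_1}V[m]$. Since $\g n$ acts
nilpotently, $F/\g nF$ is a non-zero quotient of the irreducible $K_0$-module
$V[\mu_1]$. Therefore $V[\mu_1]$ injects into $E$. By \eqref{weights}, its image
is $E_{1-\nu}$, all other eigenvalues of ${\bf h}$ are larger, and
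\begin{equation}  \label{head}
F/\g nF=E\Big/\bigoplus_{j>1-\nu}E_j\simeq\sigma^{top}.
\end{equation}
As $E$ is a finite-dimensional $\g{sl}(2,\BB C)$-module, $\nu$ is a positive
integer, $t^\nu E=0$, and $t^{\nu-1}$ has kernel $\bigoplus_{j>1-\nu}E_j$ and
image $E_{\nu-1}\simeq E_{1-\nu}$. Thus $\square^\nu\cS=0$, and
$\square^\nu\cU=0$ by Lemma \ref{density-lem}.

In an irreducible $\g{sl}(2,\BB C)$-module of dimension $n$ with lowest vector
$v$, the vector $t^iv$ has weight $1-n+2i$. This weight is at least $j$ exactly
when $n-i\le i-j+1$, that is, when $t^iv$ is annihilated by $t^{i-j+1}$. Hence
$$
E_{\cS^j}=\bigoplus_{m\ge j}E_m .
$$
In particular, $\square\cS^j\subset\cS^{j+2}$, and by Lemma \ref{induced-lem}
the quotient $\cS^j/\cS^{j+1}$ is induced from an action of $Q$ on $E_j$.
The operators $\delta_x$ preserve the filtration and $\g m\cS^j$, and by
\eqref{delta} they act on $E_j$ by scalars. Since
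$\delta_x\pi(\gamma_\xi)\delta_x^{-1}=\pi(\gamma_{e^x\xi})$, the elements
$\gamma_\xi$ and $\gamma_{e^x\xi}$ act on $E_j$ in the same way. Letting
$x\to-\infty$, we see that they act trivially. Decomposing $E_j$ under the
compact group $K_0$ gives the required direct sum. Each summand is irreducible,
because $\cX\mapsto E_\cX$ is injective and every $E_\cX$ is stable under $K_0$.

Suppose that $\cX\not\subset\cS^{2-\nu}$. The image of $E_\cX$ in $F$ is a
$Q$-submodule, and by \eqref{head} it maps onto $F/\g nF$. Since $\g n$ and $t$
act nilpotently, this image is $F$ and then $E_\cX=E$. So $\cX=\cS$.
\end{proof}

The Hermitian form whose reproducing kernel is $k(Z-\overline W)$ is given on
wave packets by
\begin{equation}  \label{form}
(\hat k\phi,\hat k\psi)=\int\psi(p)^*\,\hat k(p)\,\phi(p)\,dp .
\end{equation}
By \eqref{covariance} it is well defined, non-degenerate and $P$-invariant.

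\begin{prop}  \label{socle-prop}
Every non-zero invariant subspace contains
$\cS^{\nu-1}=\square^{\nu-1}\cS\simeq\cV_{\sigma^{top}}$.
\end{prop}

\begin{proof}
The formula $(k_0\phi,k_0\psi)_E=\int\psi^*k_0\phi\,dt$ defines a non-degenerate
Hermitian form on $E$. In the coordinates \eqref{chart},
$dp=\frac12dx\,d\xi\,dt$. So, if $f$ or $g$ is supported in $\Omega$,
$$
(f,g)=\frac12\int_B\bigl(\tilde f(b),\tilde g(b)\bigr)_E\,dx\,d\xi .
$$
If $\cX$ is invariant, so is $\cX^\perp$. The last equation together with
\eqref{fibre} shows that $E_{\cX^\perp}=(E_\cX)^\perp$. Hence
$\cX\mapsto\cX^\perp$ is an involution reversing inclusions.
By Proposition \ref{filtration-prop} there is a largest proper invariant
subspace, so there is a smallest non-zero one. It must coincide with the
irreducible subspace $\cS^{\nu-1}$.
\end{proof}

\section{Multiplicities of the Irreducible Components}  \label{Sect4}

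In this section we find the massless representations and the characters of the
spaces $E$. By Proposition \ref{filtration-prop}, we may assume that
$\kappa\in\mu_1+\BB Z$.

\subsection{Generalized Verma Modules}

We describe weights of $\g g$ by the eigenvalues of $-D$, of the generator of
$A_{-x}$ and of the Cartan subalgebra of $K_0$. Then the highest weight of
$V[p]$, shifted by the half-sum of positive roots, is
$$
\lambda=(\kappa;l_1,\dots,l_r).
$$
Write $M(\lambda)$ for $V[p]$ and $L(\lambda)$ for $L$, and use the same symbols
for classes in the Grothendieck group. The positive roots outside $\g{so}(d)$
are $\epsilon_0\pm\epsilon_j$ and, for odd $d$, also $\epsilon_0$.

We use Jantzen's sum formula \cite{J}: there is a finite filtration
$M(\lambda)\supset M^1\supset M^2\supset\cdots$ such that
$M(\lambda)/M^1=L(\lambda)$ and
\begin{equation}  \label{Jantzen}
\sum_{i\ge1}M^i=\sum_\alpha M(s_\alpha\lambda).
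\end{equation}
Here $\alpha$ runs over those of the above roots for which
$\langle\lambda,\alpha^\vee\rangle$ is a positive integer. The symbol
$M(\lambda)$ is extended to be skew under the Weyl group of $\g{so}(d)$.

Let $\chi_\sigma(M)=\sum_j\bigl(E(M)_j:\sigma\bigr)y^j$.
By Proposition \ref{sl2-prop}, this is additive in $M$, and
$$
\chi_\sigma\bigl(M(\lambda)\bigr)=\frac{y^{-\kappa}\br_\sigma(y^{-1})}{y^{-1}-y}.
$$
Define $\lambda'=(-\kappa;l_1,\dots,l_r)$ for odd $d$ and
$\lambda'=(-\kappa;l_1,\dots,l_{r-1},-l_r)$ for even $d$. Passing from $\lambda$
to $\lambda'$ twists $V$ by the reflection of the first weight coordinate, and
so replaces $\br_\sigma(y)$ with $\br_\sigma(y^{-1})$. Thus $M(\lambda)$ and
$M(\lambda')$ are free $\BB C[p]$-modules of equal rank, and
\begin{equation}  \label{difference}
\chi_\sigma\bigl(M(\lambda)-M(\lambda')\bigr)
=\frac{y^\kappa\br_\sigma(y)-y^{-\kappa}\br_\sigma(y^{-1})}{y-y^{-1}}.
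\end{equation}

\subsection{The Case of Odd Dimension}

\begin{prop}  \label{odd-prop}
Let $d$ be odd and $\kappa\in\mu_1+\BB Z$. Then $\cU$ is massless if and only if
$\kappa>0$, and in this case \eqref{odd-formula} holds.
\end{prop}

\begin{proof}
The numbers $\kappa\pm l_j$ are not integers. So $L(\lambda)$ is
infinite-dimensional, and only $\epsilon_0$ can contribute to \eqref{Jantzen}.
If $\kappa\le0$, the sum is empty and $L(\lambda)=M(\lambda)$ has positive rank.
If $\kappa>0$, the sum is the irreducible module $M(\lambda')$. Then
$L(\lambda)=M(\lambda)-M(\lambda')$ has rank zero. It remains to apply
Lemma \ref{massive-lem} and \eqref{difference}, noting that
$\br_\sigma(y)=\br_\sigma(y^{-1})$ for odd $d$.
\end{proof}

\subsection{The Case of Even Dimension}

Let $d=2r$. We use Tsukamoto's branching rule from $\g{so}(2r)$ to
$\g{so}(2)\oplus\g{so}(2r-2)$ (see \cite{T}, and \cite{Mo} for a treatment that
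includes half-integral weights). In the notation \eqref{u-def}, it reads
$$
\br_\sigma(y)=y^u\prod_{j=1}^{r-1}[e_j], \qquad
e_j=\bigl|(|l_{j+1}|,l_j)\cap\Theta_j\bigr|.
$$
Hence \eqref{difference} becomes
\begin{equation}  \label{difference-even}
\chi_\sigma\bigl(M(\lambda)-M(\lambda')\bigr)=[\kappa+u]\prod_{j=1}^{r-1}[e_j].
\end{equation}

Call $\lambda$ regular if $|\kappa|\ne|l_j|$ for all $j$. Then there are numbers
$c_0>\dots>c_{r-1}>|c_r|$ such that $\lambda$ is one of
$$
\lambda_i=(c_i;\,c_0,\dots,\widehat{c_i},\dots,c_r), \qquad \lambda_i',
\qquad 0\le i\le r.
$$
Denote the corresponding modules by $M_i$, $L_i$ and $M'_i$, $L'_i$, and put
$L'_{-1}=0$. Only $L_0$ is finite-dimensional. Let $\Lambda_i=L_i$ for $i<r$ and
$\Lambda_r=L_r+L'_r$. The next lemma can be extracted from \cite{ES}; we include
a short proof.

\begin{lem}  \label{block-lem}
The modules $L'_0,\dots,L'_{r-1}$ have positive rank, the modules
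$L_0,\dots,L_r$ and $L'_r$ have rank zero, and
$$
M_i-M'_i=\Lambda_i+\Lambda_{i+1} \quad (0\le i<r), \qquad M_r-M'_r=L_r-L'_r.
$$
\end{lem}

\begin{proof}
Put
$$
R_i=\sum_{j<i}(-1)^{i-j-1}M'_j, \qquad
S_i=\sum_{j>i}(-1)^{j-i-1}(M_j+M'_j).
$$
Reordering the coordinates of the reflected weights, we find that the sum
\eqref{Jantzen} equals $R_i$ for $M'_i$ and $R_i+S_i$ for $M_i$.
Since $R_0=0$ and $R_{i+1}=M'_i-R_i$, induction gives $R_i=L'_{i-1}$ and
$$
M'_i=L'_i+L'_{i-1} \quad (0\le i\le r), \qquad M_r=L_r+L'_{r-1}.
$$
For $i<r$, the module $L'_i$ is a submodule of the free module $M'_{i+1}$, so it
has positive rank.

We show by descending induction that $S_i=\Lambda_{i+1}+2L'_i$ for $i<r$.
This is clear for $i=r-1$. If it holds for $i$, then \eqref{Jantzen} gives
$$
M_i=L_i+\Lambda_{i+1}+mL'_i+L'_{i-1}, \qquad m\in\{1,2\}.
$$
But $M_i$ has the same rank as $M'_i=L'_i+L'_{i-1}$. Therefore $m=1$, and $L_i$,
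$\Lambda_{i+1}$ have rank zero. This proves the formula for $M_i-M'_i$, and
$S_{i-1}=M_i+M'_i-S_i=\Lambda_i+2L'_{i-1}$.
\end{proof}

\begin{prop}  \label{even-prop}
Let $d$ be even and $\kappa\in\mu_1+\BB Z$. Then $\cU$ is infinite-dimensional
and massless if and only if $-|l_r|<\kappa\le l_1$, and in this case
\eqref{even-formula} holds.
\end{prop}

\begin{proof}
First suppose that $|\kappa|=|l_i|$ for some $i$. The roots
$\epsilon_0\pm\epsilon_j$ with $j\ne i$ produce weights singular for
$\g{so}(d)$, and these contribute zero to \eqref{Jantzen}. The two pairings for
$j=i$ are $0$ and $2\kappa$. So $M(\lambda)$ is irreducible if $\kappa\le0$, and
$L(\lambda)=M(\lambda)-M(\lambda')$ if $\kappa>0$. In the latter case
$w=\kappa\ge|u|$ and $J_j=(|l_{j+1}|,l_j)$ for all $j$, so \eqref{even-formula}
is \eqref{difference-even}.

Now let $\lambda$ be regular. By Lemmas \ref{massive-lem} and \ref{block-lem},
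the massless modules are $L_1,\dots,L_r$ and $L'_r$. These are exactly the ones
with $-|l_r|<\kappa<l_1$. For $1\le i\le r$, let $I_i=(|c_i|,c_{i-1})$, and let
$w_i$ be the median of $|c_i|$, $|n_{i-1}|$, $c_{i-1}$. Put
$$
\alpha_j=|I_j\cap\Theta_j|, \qquad \beta_j=|I_{j+1}\cap\Theta_j|, \qquad
u_0=\sgn(c_rn_{r-1})\min(|c_r|,|n_{r-1}|),
$$
$$
\Pi_i=[w_i+u_0]\prod_{j=1}^{i-1}[\alpha_j]\prod_{j=i}^{r-1}[\beta_j].
$$
We claim that $\chi_\sigma(\Lambda_i)=\Pi_i$ for $1\le i\le r$. For $i<r$ this
is \eqref{even-formula} for $L_i$.

Since $p^+$ is nilpotent on $L_0$, we have $E(L_0)=0$. Also $w_1=c_0$. So the
case $i=1$ follows from Lemma \ref{block-lem} and \eqref{difference-even}.
For $1\le i<r$, equation \eqref{difference-even} gives
$$
\chi_\sigma(M_i-M'_i)
=[c_i+u_0]\,[\alpha_i+\beta_i]\prod_{j<i}[\alpha_j]\prod_{j>i}[\beta_j].
$$
By Lemma \ref{block-lem} and induction, it is enough to show that this equals
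$\Pi_i+\Pi_{i+1}$, which will follow from
\begin{equation}  \label{three-term}
[c_i+u_0]\,[\alpha_i+\beta_i]=[w_i+u_0]\,[\beta_i]+[w_{i+1}+u_0]\,[\alpha_i].
\end{equation}
If $\beta_i>0$, then $|n_i|<c_i$ and hence $w_i=c_i+\alpha_i$.
If $\alpha_i>0$, then $n_{i-1}>c_i$ and hence $w_{i+1}=c_i-\beta_i$.
Since $[0]=0$, we may make both substitutions in \eqref{three-term} in all
cases. The result is the identity
$$
[x]\,[\alpha+\beta]=[x+\alpha]\,[\beta]+[x-\beta]\,[\alpha],
$$
which follows from the addition formula for $\sinh$. The claim is proved.

It remains to separate $L_r$ from $L'_r$. Let
$v=\sgn(n_{r-1})\min(c_{r-1},|n_{r-1}|)$. Then $w_r=\max(|c_r|,|v|)$ and
$u_0=\sgn(c_rv)\min(|c_r|,|v|)$, so $w_r+u_0=|c_r+v|$. The claim for $i=r$,
Lemma \ref{block-lem} and \eqref{difference-even} give
$$
\chi_\sigma(L_r+L'_r)=\bigl[\,|c_r+v|\,\bigr]\prod_j[\alpha_j], \qquad
\chi_\sigma(L_r-L'_r)=[c_r+v]\prod_j[\alpha_j].
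$$
Therefore
$$
\chi_\sigma(L_r)=[c_r+v]_+\prod_j[\alpha_j], \qquad
\chi_\sigma(L'_r)=[-c_r-v]_+\prod_j[\alpha_j].
$$
For $\lambda_r$ we have $(w,u)=(c_r,v)$, for $\lambda'_r$ we have
$(w,u)=(-c_r,-v)$, and $J_j=I_j$ for both. So this is \eqref{even-formula}.
\end{proof}

The proof of Theorem \ref{main-thm} is complete.

\section{Pseudounitary Structures and Reproducing Kernel Expansion}
\label{Sect5}

In this section we record two consequences of Theorem \ref{main-thm}. The first
says that dropping unitarity adds no new examples to the theorems of
\cite{MT, AL}.

\begin{cor}
The space $\cS$ is irreducible under $P$ if and only if
$\Delta=\mu_1+\frac d2-1$ and
$$
\mu_1=|\mu_r| \quad \text{($d$ even)}, \qquad
\mu_1\le\tfrac12 \quad \text{($d$ odd)}.
$$
For every other massless representation the form \eqref{form} is indefinite and
vanishes on the irreducible subrepresentation of $\cS$.
\end{cor}

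\begin{proof}
By Theorem \ref{main-thm}, irreducibility is equivalent to $\nu=1$ together with
\eqref{range}, which is the stated condition. If $\nu>1$, then
$(\square^{\nu-1}f,\square^{\nu-1}g)=(\square^{2\nu-2}f,g)=0$.
\end{proof}

The second consequence expands the reproducing kernel in derivatives of the
invariant measure on the light cone.

\begin{prop}
Let $\cU$ be massless, and define positive integers $\nu_i$ by
$\sum_i[\nu_i]=\sum_\sigma(\dim\sigma)\,\chi_\sigma$. There are smooth
functions $\Psi_i:\Omega\to V$, linearly independent at each point of
$\Sigma\cap\Omega$, such that, for a suitable choice of signs,
$$
\hat k(p)=\sum_i\pm\,\Psi_i(p)\,\Psi_i(p)^*\,\delta^{(\nu_i-1)}\bigl(N(p)\bigr)
\qquad \text{on $\Omega$}.
$$
\end{prop}

\begin{proof}
Since $t^\nu k_0=0$, we can write $k_0=A(t)\delta^{(\nu-1)}(t)$, where $A$ is a
Hermitian matrix over $\BB C[t]/(t^\nu)$. Symmetric Gaussian elimination, with a
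pivot of the lowest order in $t$ at each step, makes $A$ congruent to a diagonal
matrix whose entries are $0$ or $\pm t^j$. Thus
$k_0=\sum\pm\psi_i\psi_i^*\delta^{(m_i-1)}$, with $\psi_i\in V[t]$ linearly
independent at $t=0$. Then $E=\bigoplus\BB C[t]\,\psi_i\delta^{(m_i-1)}$, so the
$m_i$ are the sizes of the Jordan blocks of $t$. These are the dimensions of the
irreducible $\g{sl}(2,\BB C)$-summands of $E$, that is, the $\nu_i$.
Now put $\Psi_i(b\zeta_t)=\tau(b)\psi_i(t)$ and use \eqref{k0}.
\end{proof}

\section{The Quaternionic Case}  \label{Sect6}

In this section $d=4$. We realize $\BB M$ as the Hermitian $2\times2$ matrices,
so that $\BB M\otimes\BB C$ is the algebra of complexified quaternions and
$H=SL(2,\BB C)$. Let $\tau(h)=h^{\odot a}\otimes\bar h^{\odot b}$. Up to a
constant, $k$ is given by \eqref{kernel-4} with $s=\Delta+\frac{a+b}2$, and
$$
l_1=\tfrac{a+b}2+1, \qquad l_2=\tfrac{a-b}2, \qquad \kappa=l_1+1-s, \qquad
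\nu=a+b+2-s.
$$
A helicity is a number $\sigma\in l_2+\BB Z$. Interchanging $a$ and $b$ changes
the signs of all helicities, so we assume $a\ge b$.

\begin{cor}
An infinite-dimensional representation with kernel \eqref{kernel-4} has finite
length under the Poincar\'e group if and only if $s\in\{1,\dots,a+1\}$.
With $u=\sgn(\sigma)\min(l_2,|\sigma|)$, we then have
$$
\chi_\sigma=\begin{cases}
[l_1+u]\cdot\bigl[\kappa-\max(l_2,|\sigma|)\bigr]_+ &
\text{if $1\le s\le b+1$;} \\[2pt]
[\kappa+u]_+\cdot\bigl[l_1-\max(l_2,|\sigma|)\bigr]_+ &
\text{if $b+2\le s\le a+1$.}
\end{cases}
$$
The length is given by \eqref{length-4}.
\end{cor}

\begin{proof}
The two cases are $l_2<\kappa\le l_1$ and $-l_2<\kappa\le l_2$, and the formulas
for $\chi_\sigma$ are \eqref{even-formula}. Set $y=1$ and sum over $\sigma$.
In the first case the terms containing $u$ cancel in pairs, and the sum is
$l_1(\kappa+l_2)(\kappa-l_2)$. In the second case let $c=\kappa+l_2=a+2-s$.
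The helicities $|\sigma|\le l_2$ contribute $\frac12(b+1)c(c+1)$, those with
$\sigma>l_2$ contribute $\frac12cb(b+1)$, and the others contribute zero.
\end{proof}

For example, the $a$-th symmetric power of the kernel of \cite{FL}, multiplied
by $N(Z-W)^{a-1}$, corresponds to $b=0$, $s=1$ and yields $\frac12(a+1)(a+2)$
components.

Finally, let $(a,b,s)=(1,0,1)$. The holomorphic solutions of
$\nabla\square f=0$ on $\BB T^+$ form a closed $G$-invariant subspace whose
$K$-finite vectors are an irreducible module (Subsections 3.1 and 4.3 in
\cite{FL}). Hence this space of solutions is $\cU$.

\begin{cor}
The quasi anti regular wave packets have exactly two proper non-zero invariant
subspaces,
$$
\cS\cap\ker\nabla\subset\cS\cap\ker\square,
$$
and the three successive quotients are $\cV_{1/2}$, $\cV_{-1/2}$, $\cV_{1/2}$.
In particular, neither of the two extensions splits.
\end{cor}

\begin{proof}
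Here $\nu=2$, $\chi_{1/2}=y+y^{-1}$, $\chi_{-1/2}=1$, and all other
$\chi_\sigma$ vanish. By Theorem \ref{main-thm}, a proper non-zero invariant
subspace lies between $\cS^1=\square\cS$ and $\cS^0=\cS\cap\ker\square$, and
$\cS^0/\cS^1$ is irreducible. It remains to identify $\cS^1$. The matrix
$\nabla k$ is a non-zero scalar multiple of $N(Z)^{-1}$, whose Fourier transform
is an invariant measure on $\Sigma$. So $\nabla(\hat k\phi)=0$ if and only if
$\phi$ vanishes on $\Sigma$. Such a $\phi$ is divisible by $N(p)$ near $\Sigma$,
and therefore $\cS\cap\ker\nabla=\square\cS$.
\end{proof}

\end{document}
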